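\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\sD{{\mathfrak D}} \def\sF{{\mathfrak F}} \def\sG{{\mathfrak G}}
\def\sK{{\mathfrak K}} \def\sM{{\mathfrak M}} \def\sN{{\mathfrak N}}
\def\dC{{\mathbb C}} \def\dD{{\mathbb D}} \def\dN{{\mathbb N}}
\def\dT{{\mathbb T}} \def\dZ{{\mathbb Z}}
\def\cL{{\mathcal L}} \def\cM{{\mathcal M}}
\def\cT{{\mathcal T}} \def\cU{{\mathcal U}}
\def\eps{\varepsilon} \def\wt{\widetilde}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\RE}{Re}

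\begin{document}
\title[Narrowest band models of contractions]
{Contractions with finite rank defect operators and their narrowest
band models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A completely nonunitary contraction with rank one defects is known to
be unitarily equivalent to a five-diagonal truncated CMV matrix. We
find the sharp form of this theorem for arbitrary finite defect
numbers $d,d_*$. All such contractions have a matrix with $p$
subdiagonals and $q$ superdiagonals if and only if $d_*/p+d/q\le1$,
so the optimal number of diagonals is
$d+d_*+\lceil2\sqrt{dd_*}\,\rceil+1$. The optimal models are explicit
and freely parametrized. We then drop complete nonunitarity, and for
each individual contraction with finite defects on an
infinite-dimensional space we determine all its bands up to finitely
many entries. The answer is exact for unitary operators, for
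isometries, and whenever the defects of the powers have maximal rank.
Finally, we prove that the first $n$ parameters of a finite or
semi-infinite truncated CMV matrix are uniquely determined by the
remaining ones and $n$ arbitrarily prescribed eigenvalues in the open
unit disk. This gives uniqueness in the Simon--Totik theorem on zeros
of orthogonal polynomials.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Jacobi matrices are models of self-adjoint operators with simple
spectrum. For unitary operators the same role is played by the
five-diagonal CMV matrices \cite{Wat,CMV1}. Cantero, Moral and
Vel\'azquez \cite{CMV2} showed that five diagonals are needed: a
unitary band matrix with a single subdiagonal splits into finite
blocks. Arlinski\u{\i}, Golinski\u{\i} and Tsekanovski\u{\i}
\cite[Theorem 6.4]{AGT} carried the model over to contractions. They
proved that a completely nonunitary contraction $T$ whose defect
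operators $D_T=(I-T^*T)^{1/2}$ and $D_{T^*}$ have rank one is
unitarily equivalent to the truncated CMV matrix $\cT(\{\alpha_n\})$
built from the Schur parameters of its characteristic function.

Arlinski\u{\i} \cite{Ar1} extended this theorem to arbitrary defect
numbers
\[
d=\rank D_T,\qquad d_*=\rank D_{T^*}
\]
by means of block operator CMV matrices. When $d,d_*\ge1$ are finite
and the blocks are put into triangular form, the block model has in
general $2(d+d_*)+1$ scalar diagonals. For such a normalization of
finite unitary matrices see Gemignani and Robol \cite{GR}, and for
band reduction of low rank perturbations see Ikramov and Elsner
\cite{IE}. We know of no lower bound for the band in terms of defects
or multiplicity beyond the one in \cite{CMV2}. The present paper
determines how narrow the band can be.

Throughout, $p$ and $q$ are nonnegative integers with $p+q\ge1$, and
we put $0/0=0$ and $c/0=\infty$ for $c>0$. A \emph{matrix of} $T$ is
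its matrix $\|t_{ij}\|$ in an orthonormal basis indexed by $\dN$ or by
$\{1,\dots,N\}$. It is \emph{$(p,q)$-diagonal} if $t_{ij}=0$ whenever
$i-j>p$ or $j-i>q$. It is \emph{eventually $(p,q)$-diagonal} if this
holds with finitely many exceptions.

{\it Our main result (Theorem \ref{main}) is that every completely
nonunitary contraction with finite defect numbers $d,d_*$ has a
$(p,q)$-diagonal matrix if and only if
\begin{equation}\label{cond}
\frac{d_*}{p}+\frac{d}{q}\le1 .
\end{equation}
In this case the contraction is modelled by an explicit matrix
$\cT_\eps(\{\gamma_t\})$, whose parameters come from a Schur algorithm
for the characteristic function.}

For $d=d_*=1$ and $p=q=2$ this matrix is the truncated CMV matrix of
\cite{AGT}. In general the best band has
$\lfloor(\sqrt d-\sqrt{d_*})^2\rfloor$ fewer diagonals than the block
model. For $d=d_*$ it follows that the $4d+1$ diagonals of the block
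model are optimal. We show that in this case \eqref{cond} is also
necessary in each sufficiently large finite dimension.

One would like to know the bands of each single operator, with no
assumption on its unitary part. Put
\begin{equation}\label{rr}
r=\lim_{n\to\infty}\frac{\rank(I-T^{*n}T^n)}{n},\qquad
r_*=\lim_{n\to\infty}\frac{\rank(I-T^nT^{*n})}{n}.
\end{equation}
Let $m$ be the spectral multiplicity of the continuous part of the
unitary part of $T$. Put $\kappa=1$ if $m<\infty$ and
\[
\sum_{\lambda\in\dT}\max\{\dim\ker(T-\lambda I)-m,\,0\}=\infty,
\]
and $\kappa=0$ otherwise.

{\it We prove (Theorem \ref{indiv}) that a contraction with finite
defects on an infinite-dimensional separable space has an eventually
$(p,q)$-diagonal matrix if and only if
\begin{equation}\label{cond2}
\frac{r_*+m}{p}+\frac{r+m}{q}+\frac{\kappa}{\max(p,q)}\le1 .
\end{equation}
If $r=d$, the word ``eventually'' may be omitted.}

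When $r<d$ we do not determine the exact band. That problem contains
the band reduction of an arbitrary finite matrix (Remark \ref{limit}).

Our last result concerns the inverse problem of
\cite[Theorem 7.6]{AGT}, where a finite truncated CMV matrix with $n$
given eigenvalues and given parameters $\alpha_n,\dots,\alpha_N$ was
shown to exist. That proof rests on an extension theorem of Simon and
Totik \cite{ST}, and uniqueness was left open for both statements.
{\it We prove uniqueness in both, and we obtain existence and
uniqueness for semi-infinite matrices as well (Theorem \ref{inv}).}

The paper is arranged as follows. Section 2 contains the facts on
contractions and colligations that we need. The models are built in
Section 3, and Section 4 shows that their bands are optimal. Section 5
treats the inverse problem.

\section{Contractions with finite defects and unitary colligations}

\subsection{Contractions and the defects of their powers}
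Let $T$ be a contraction with finite defect numbers on a separable
Hilbert space $H$. Its defect subspaces $\sD_T=\ran D_T$ and
$\sD_{T^*}=\ran D_{T^*}$ satisfy $T\sD_T\subset\sD_{T^*}$ and
$T^*\sD_{T^*}\subset\sD_T$. Put $K_0=L_0=\{0\}$ and
\[
K_n=\sum_{j<n}T^j\sD_{T^*}=\ran(I-T^nT^{*n}),\qquad
L_n=\sum_{j<n}T^{*j}\sD_{T}=\ran(I-T^{*n}T^n).
\]
By \cite[Theorem I.3.2]{SF}, $T=T_0\oplus V$ with $T_0$ completely
nonunitary and $V$ unitary. The operator $T_0$ acts on the closed span
$H_0$ of all $K_n$ and $L_n$.

Let $V_c$ be the restriction of $V$ to the orthogonal complement $H_c$
of its eigenvectors. Then $m$ is the least dimension of a cyclic
subspace for $V_c$, cyclicity being understood with respect to all
integer powers. The multiplicity of $V$ is the supremum of $m$ and the
dimensions of its eigenspaces. Hence, for $m<\infty$, we have
$\kappa=0$ exactly when $V$ is the orthogonal sum of an operator of
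multiplicity at most $m$ and a finite-dimensional one.

We will use the following fact repeatedly. If $G$ is a
finite-dimensional subspace and $G^{[n]}=G+TG+\dots+T^{n-1}G$, then
\begin{equation}\label{kry}
\dim G^{[n+1]}-\dim G^{[n]}\quad\text{does not increase with }n.
\end{equation}
Indeed, $T$ maps $G^{[n+1]}/G^{[n]}$ onto $G^{[n+2]}/G^{[n+1]}$. In
particular, the numbers $d_n=\dim L_{n+1}-\dim L_n$ do not increase,
$d_0=d$, and $d_n=r$ for large $n$. Thus $\dim L_n\ge nr$, and
similarly $\dim K_n\ge nr_*$. We have $r=d$ if and only if
$\dim L_n=nd$ for all $n$.

The subspaces in the next lemma were studied, in connection with Schur
iterates, in \cite{Ar2}.

\begin{lemma}\label{growth}
For all $k,l\ge0$ we have $\dim(K_k+L_l)=\dim L_{k+l}+k(d_*-d)$. In
particular, $r_*-r=d_*-d$. For $n\ge2$, the compression of $T$ to
$(K_1+L_{n-1})^\perp$ has defect numbers $d_n$ and $d_n+d_*-d$.
\end{lemma}
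\begin{proof}
The operators $T$ and $T^*$ induce mutually inverse maps between
$H/\sD_T$ and $H/\sD_{T^*}$. The first of them carries
$(K_k+L_{l+1})/\sD_T$ onto $(K_{k+1}+L_l)/\sD_{T^*}$. The dimension
formula follows by induction on $k$.

Let $P$ be the orthogonal projection onto $E=K_1+L_{n-1}$, let
$Q=I-P$, and let $T'$ be the compression. Since $\sD_T\subset E$, we
have $I-T'^*T'=QT^*PTQ$ on $E^\perp$. The rank of this operator is
$\dim(E+T^*E)-\dim E$. Likewise, the rank of $I-T'T'^*$ is
$\dim(E+TE)-\dim E$. It remains to note that $E+T^*E=K_1+L_n$ and
$E+TE=K_2+L_{n-1}$.
\end{proof}

\begin{lemma}\label{compr}
Let $E$ be a finite-dimensional subspace, let $Q$ be the orthogonal
projection onto $E^\perp$, and let $T'$ be the compression of $T$ to
$E^\perp$. Then $QTE\subset\sD_{T'^*}$ and $QT^*E\subset\sD_{T'}$. If
$T$ is completely nonunitary, so is $T'$.
\end{lemma}
\begin{proof}
If $h\in E^\perp$ and $\|T'h\|=\|h\|$, then $Th=T'h\perp E$, because
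$T$ is a contraction. The same holds for the adjoints. Both assertions
follow.
\end{proof}

\begin{lemma}\label{supp}
Suppose that $T$ has a $(p,q)$-diagonal matrix in a basis $\{e_j\}$.
Then $\sD_T+\sD_{T^*}$ lies in the span of at most $(d+d_*)(p+q+1)$
basis vectors.
\end{lemma}
\begin{proof}
The matrix $A=I-T^*T\ge0$ is $(p+q,p+q)$-diagonal, and $Ae_j\ne0$ if
and only if $(Ae_j,e_j)>0$. The indices in one residue class modulo
$p+q+1$ give a diagonal principal submatrix of $A$. So $Ae_j\ne0$ for
at most $d$ of them. The same argument applies to $I-TT^*$.
\end{proof}

Band matrices will be produced from chains of subspaces. Let
$\{0\}=E_0\subset E_1\subset\dots$ have dense union, and suppose that
\begin{equation}\label{chain}
\dim E_{t+1}\le\dim E_t+1,\qquad TE_t\subset E_{t+p},\qquad
T^*E_t\subset E_{t+q}.
\end{equation}
Then $T$ is $(p,q)$-diagonal in any orthonormal basis adapted to the
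chain.

\subsection{Unitary colligations and their characteristic functions}
A \emph{unitary colligation} is a unitary operator
\[
U=\begin{pmatrix}S&G\\F&T\end{pmatrix}:\sM\oplus H\to\sN\oplus H .
\]
It is \emph{prime} if the subspaces $T^nF\sM$ and $T^{*n}G^*\sN$,
$n\ge0$, span $H$, that is, if $T$ is completely nonunitary. Its
characteristic function is $\Theta(z)=S+zG(I-zT)^{-1}F$. Two
colligations are \emph{equivalent} if they differ by a unitary
identification of the spaces $H$. The map $U\mapsto\Theta$ is a
bijection from the equivalence classes of prime colligations onto the
contractive holomorphic functions in $\dD$ with values in the
operators from $\sM$ to $\sN$ \cite[Theorems 3.2 and 5.1]{Br}.

Every contraction is included in the colligation
\begin{equation}\label{julia}
\begin{pmatrix}-T^*&D_T\\D_{T^*}&T\end{pmatrix}:
\sD_{T^*}\oplus H\to\sD_T\oplus H .
\end{equation}
Its characteristic function is the Sz.-Nagy--Foias function
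$\Theta_{T^*}(z)=\Theta_T(\bar z)^*$.

\section{Scheduled CMV matrices}

\subsection{Schedules}
Let $a,b\ge0$ be integers. A word $\eps=(\eps_t)_{t\ge1}$ in the
letters $+,-,0$ is a \emph{$(p,q)$-schedule for $(a,b)$} if any $p$
consecutive letters include at least $a$ pluses, and any $q$
consecutive letters include at least $b$ minuses.

Such words are known as generalized pinwheel schedules \cite{BL}. The
case $\kappa=0$ of the next lemma is a standard fact of that subject.
So is the obstruction for $a=b=\kappa=1$ and $(p,q)=(2,3)$.

\begin{lemma}\label{sched}
Let $\kappa\in\{0,1\}$. There is a $(p,q)$-schedule for $(a,b)$,
containing infinitely many zeros in case $\kappa=1$, if and only if
\[
\frac ap+\frac bq+\frac{\kappa}{\max(p,q)}\le1 .
\]
\end{lemma}
\begin{proof}
Suppose that a schedule exists. If $p=0$, then $a=0$, and a block of
$q$ letters, chosen to contain a zero when $\kappa=1$, shows that
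$b+\kappa\le q$. The case $q=0$ is symmetric.

For $p,q\ge1$ consider the array $\eps_{n+i+j}$, $0\le i<p$,
$0\le j<q$. Counting by columns and by rows, we find in it at least
$qa$ pluses and at least $pb$ minuses. If $\kappa=1$, choose $n$ with
$\eps_{n+\min(p,q)-1}=0$. This letter occurs $\min(p,q)$ times in the
array. Hence $qa+pb+\kappa\min(p,q)\le pq$, as required.

Conversely, let the inequality hold with $\kappa=0$. Put $\theta=a/p$.
Set $\eps_t=+$ if $\lceil t\theta\rceil>\lceil(t-1)\theta\rceil$, and
$\eps_t=-$ otherwise. Among any $n$ consecutive letters the number of
pluses lies between $\lfloor n\theta\rfloor$ and
$\lceil n\theta\rceil$. Since $p\theta=a$ and $q\theta\le q-b$, this
word is a schedule.

If $\kappa=1$ and, say, $p\le q$, take a schedule for $(a,b+1)$. Turn
into zeros an infinite set of minuses whose mutual distances exceed
$q$.
\end{proof}

\subsection{Construction of the matrices}
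Fix a $(p,q)$-schedule $\eps$ for $(a,b)$ and a prime colligation $U$
with $\sM=\dC^a$ and $\sN=\dC^b$. We build an orthonormal basis of $H$
by reading $\eps$ letter by letter.

After $t$ steps we have finitely many basis vectors, spanning a
subspace $E_t\subset H$. We also have two ordered orthonormal lists
$x=(x_1,\dots,x_k)$ and $y=(y_1,\dots,y_l)$, and subspaces $X_t,Y_t$,
such that
\begin{equation}\label{state}
\sM\oplus E_t=X_t\oplus\lin x,\qquad
\sN\oplus E_t=Y_t\oplus\lin y,\qquad UX_t=Y_t .
\end{equation}
At the start $E_0,X_0,Y_0$ are zero, and $x,y$ are the standard bases
of $\sM,\sN$. Step $t$ is defined as follows.

\smallskip
\emph{Let $\eps_t=+$ and $k\ge1$.} Put $\xi_t=x_1$ and
$\eta_t=U\xi_t$. Since $\eta_t\perp Y_{t-1}$, we can write
\begin{equation}\label{step}
\eta_t=\sum_{j=1}^l\gamma_t^{(j)}y_j+\rho_te,\qquad
\gamma_t\in\dC^l,\quad\rho_t=\sqrt{1-|\gamma_t|^2}.
\end{equation}
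Here $e$ is a unit vector in $H\ominus E_{t-1}$, and the last term is
absent if $\rho_t=0$. Then:
\begin{itemize}
\item adjoin $\xi_t$ to $X_{t-1}$ and $\eta_t$ to $Y_{t-1}$, and
delete $x_1$ from $x$;
\item if $\rho_t>0$, take $e$ as the next basis vector and append it
to the end of $x$;
\item replace $y$ by the Gram--Schmidt orthonormalization of the
vectors $y_j-(y_j,\eta_t)\eta_t$, $j=1,\dots,l$, omitting any vector
that depends linearly on its predecessors.
\end{itemize}

\emph{Let $\eps_t=-$ and $l\ge1$.} Put $\eta_t=y_1$ and
$\xi_t=U^*\eta_t$, and do the same with the roles of $(x,\xi_t,X)$ and
$(y,\eta_t,Y)$ interchanged. Now $\gamma_t\in\dC^k$.

\emph{In all other cases} the step is \emph{idle}. Nothing changes,
and there is no parameter $\gamma_t$.
\smallskip

Each step preserves \eqref{state}. The lengths $k$ and $l$ are
unchanged if $|\gamma_t|<1$, and both drop by one if $|\gamma_t|=1$.
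So the earlier parameters determine whether step $t$ is idle and, if
it is not, the space to which $\gamma_t$ belongs. We call a sequence
$\{\gamma_t\}$ \emph{admissible} if each $\gamma_t$ lies in the closed
unit ball of that space. There are no other constraints.

\begin{lemma}\label{queue}
For all $t\ge0$ we have $\sM\oplus E_t\subset X_{t+p}$ and
$\sN\oplus E_t\subset Y_{t+q}$.
\end{lemma}
\begin{proof}
Let $X_t^j$ be the span of $X_t$ and the first $j$ vectors of the list
$x$ after step $t$ (all of them if the list is shorter). Then
$X_t^0=X_t$ and $X_t^a=\sM\oplus E_t$. Every step gives
$X_{t-1}^j\subset X_t^j$; for a minus step this holds because the
Gram--Schmidt process is triangular. If $\eps_t=+$ and $j\ge1$, we
even have $X_{t-1}^j\subset X_t^{j-1}$. Since $p$ consecutive letters
include $a$ pluses, $X_t^a\subset X_{t+p}^0$. The second inclusion is
symmetric.
\end{proof}

Now let $\{\gamma_t\}$ be any admissible sequence, and let
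$N\le\infty$ be the number of its terms with $|\gamma_t|<1$. Run the
recursion without any operator, in the spaces $\dC^a\oplus\ell^2_N$
and $\dC^b\oplus\ell^2_N$. Here $\ell^2_N$ is $\dC^N$ or
$\ell^2(\dN)$. That is, use \eqref{step} and its counterpart for minus
steps as definitions, with $e$ the next standard basis vector.

The proof of Lemma \ref{queue} did not involve $U$. So the orthonormal
systems $\{\xi_t\}$ and $\{\eta_t\}$ are complete. Let $\cL$ be the
unitary matrix with columns $\eta_t$, and $\cM$ the unitary matrix
with rows $\xi_t^*$. We call
\[
\cU_\eps(\{\gamma_t\})=\cL\cM
\]
a \emph{scheduled CMV matrix}. Deleting its first $b$ rows and first
$a$ columns gives the \emph{truncated} matrix
$\cT_\eps(\{\gamma_t\})$.

\begin{theorem}\label{model}
Let $\eps$ be a $(p,q)$-schedule for $(a,b)$. Every prime colligation
with outer spaces $\dC^a,\dC^b$ is equivalent to
$\cU_\eps(\{\gamma_t\})$ for exactly one admissible sequence. Every
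admissible sequence occurs in this way. The subspaces $E_t$ have dense
union and satisfy \eqref{chain}, and
\begin{equation}\label{corner}
F\sM\subset E_p,\qquad G^*\sN\subset E_q .
\end{equation}
In particular, $\cT_\eps(\{\gamma_t\})$ is $(p,q)$-diagonal.
\end{theorem}
\begin{proof}
By Lemma \ref{queue},
\[
U(\sM\oplus E_t)\subset Y_{t+p}\subset\sN\oplus E_{t+p},\qquad
U^*(\sN\oplus E_t)\subset X_{t+q}\subset\sM\oplus E_{t+q}.
\]
This gives \eqref{chain} and \eqref{corner}. The union of the $E_t$ is
therefore invariant under $T$ and $T^*$, and it contains $F\sM$ and
$G^*\sN$. As $U$ is prime, the union is dense.

In the resulting basis, the coordinates of $\xi_t$ and $\eta_t$ are
those given by the recursion. Since $U\xi_t=\eta_t$, the matrix of $U$
is $\cL\cM$. Equivalent colligations clearly have the same parameters.

Conversely, let $U=\cU_\eps(\{\gamma_t\})$ for an admissible sequence.
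Then $U\xi_t=\eta_t$, so the procedure applied to $U$ returns the
standard basis and the given parameters. The unitary operator $U$ maps
$\sM\oplus H_0$ onto $\sN\oplus H_0$, where $H_0$ is the completely
nonunitary subspace of $T$. By \eqref{step} and induction, every basis
vector lies in $H_0$. So $U$ is prime.
\end{proof}

\begin{example}\label{excmv}
Take $a=b=1$, $p=q=2$ and $\eps=+-+-\cdots$. Put
$\gamma_{2n+1}=\bar\alpha_{2n}$ and $\gamma_{2n+2}=\alpha_{2n+1}$. The
recursion gives
\[
\cL=\Psi(\alpha_0)\oplus\Psi(\alpha_2)\oplus\cdots,\qquad
\cM=1\oplus\Psi(\alpha_1)\oplus\Psi(\alpha_3)\oplus\cdots,
\]
where
$\Psi(\alpha)=\left(\begin{smallmatrix}\bar\alpha&\rho\\
\rho&-\alpha\end{smallmatrix}\right)$ and $\rho=\sqrt{1-|\alpha|^2}$.
Thus $\cU_\eps$ is the CMV matrix, and $\cT_\eps=\cT(\{\alpha_n\})$.

For $a=1$ and $b=4$, the word $+--+--\cdots$ gives a $(3,6)$-diagonal
model. It has ten diagonals, against eleven for the block model.
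\end{example}

\subsection{The parameters and the Schur algorithm}
By \eqref{state}, $U$ restricts to a colligation from
$\lin x\oplus(H\ominus E_t)$ onto $\lin y\oplus(H\ominus E_t)$. Let
$\Theta_t$ be its characteristic function, written as a matrix in the
bases $x$ and $y$. Thus $\Theta_0=\Theta$.

\begin{proposition}\label{schur}
At a plus step that is not idle, $\gamma=\gamma_t$ is the first column
of $\Theta_{t-1}(0)$. If $|\gamma|<1$, let $R$ be the upper triangular
matrix with positive diagonal such that $R^*R=I-\gamma\gamma^*$. Then,
for $u\in\dC^k$ and $v=\Theta_{t-1}(z)u$,
\begin{equation}\label{alg}
\Theta_t(z)\Bigl(u_2,\dots,u_k,\
\frac{z(u_1-\gamma^*v)}{\rho_t}\Bigr)^{\!\top}=(R^*)^{-1}(v-u_1\gamma).
\end{equation}
If $|\gamma|=1$, then $\Theta_t$ is the restriction of $\Theta_{t-1}$
to the spans of the new lists. At a minus step the same rules apply to
$\Theta_{t-1}(\bar z)^*$.
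\end{proposition}
\begin{proof}
Only \eqref{alg} needs an argument. For $z\ne0$, the relation
$v=\Theta_{t-1}(z)u$ means that $U(u+h)=v+z^{-1}h$ for some
$h\in H\ominus E_{t-1}$. Write $h=ce+h'$ with $h'\perp e$. Taking the
inner product with $\eta_t=Ux_1$ gives $u_1=\gamma^*v+\rho_tc/z$.
Moreover,
\[
U(u-u_1x_1+ce+h')=v'+z^{-1}h',\qquad v'=v+z^{-1}ce-u_1\eta_t .
\]
The vector $v'$ is orthogonal to $\eta_t$, and its inner products with
the old $y_j$ are the components of $v-u_1\gamma$. The vectors
$y_j-(y_j,\eta_t)\eta_t$ have Gram matrix $R^*R$. So the coordinates
of $v'$ in the new list are $(R^*)^{-1}(v-u_1\gamma)$.
\end{proof}

Since $|\gamma|<1$, the vector to which $\Theta_t(z)$ is applied in
\eqref{alg} runs over all of $\dC^k$ when $z\neq0$. So \eqref{alg}
determines $\Theta_t$. For $k=l=1$ it is the classical Schur step.

In general \eqref{alg} is a step of the tangential Schur algorithm.
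Its one-sided version was used in \cite{HOP,PHO} to obtain staircase
realizations of rational inner functions. In the scalar case,
arbitrary interlacings of positive and negative powers appear in
\cite{Wat,CD}. What we add is the choice of the interlacing according
to a schedule, which will turn out to give every possible band.

\section{The narrowest band models}

\subsection{The bands of an individual contraction}

\begin{theorem}\label{indiv}
Let $T$ be a contraction with finite defect numbers on an
infinite-dimensional separable Hilbert space.
\begin{enumerate}
\item[(a)] If
\[
\frac{d_*+m}{p}+\frac{d+m}{q}+\frac{\kappa}{\max(p,q)}\le1,
\]
then $T$ has a $(p,q)$-diagonal matrix.
\item[(b)] $T$ has an eventually $(p,q)$-diagonal matrix if and only
if \eqref{cond2} holds.
\end{enumerate}
In particular, if $r=d$, then $T$ has a $(p,q)$-diagonal matrix if and
only if \eqref{cond2} holds.
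\end{theorem}

\begin{proof}
(a) Here $m<\infty$. Write $V=V_1\oplus V_2$, where $V_1$ consists of
$V_c$ and of as many dimensions, up to $m$, as possible from each
eigenspace. Then $V_1$ has a cyclic subspace $\sK$ of dimension $m$.
The operator $V_2$ is diagonal, and it acts on an infinite-dimensional
space exactly when $\kappa=1$.

The contraction $W=T_0\oplus V_1(I-P_\sK)$ has defect subspaces
$\sD_T\oplus\sK$ and $\sD_{T^*}\oplus V_1\sK$. It is completely
nonunitary. Indeed, a reducing subspace on which $V_1(I-P_\sK)$ is
unitary reduces $V_1$ and is orthogonal to $\sK$.

Take the schedule for $(d_*+m,d+m)$ given by Lemma \ref{sched}, and
apply Theorem \ref{model} to the colligation \eqref{julia} of $W$. By
\eqref{corner}, the operator $V_1P_\sK$ has its range in $E_p$, and
its adjoint has its range in $E_q$. Hence \eqref{chain} holds for
$T_0\oplus V_1=W+V_1P_\sK$ as well.

If $\kappa=0$, put the finitely many eigenvectors of $V_2$ at the head
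of the basis. If $\kappa=1$, adjoin them to the chain one at a time,
at the steps with $\eps_t=0$. This preserves \eqref{chain}.

(b) \emph{Sufficiency.} Choose $n\ge2$ with $d_n=r$, and put
$E=K_1+L_{n-1}\subset H_0$. By Lemmas \ref{growth} and \ref{compr},
the compression $T'$ of $T$ to $E^\perp$ has defect numbers $r,r_*$
and unitary part $V$. By (a), it is $(p,q)$-diagonal in some basis.
By Lemma \ref{supp}, its defect subspaces are finitely supported in
that basis. Put a basis of $E$ in front. By Lemma \ref{compr}, the new
rows and columns contain only finitely many nonzero entries.

\emph{Necessity.} Let $T$ be eventually $(p,q)$-diagonal in a basis
$\{e_j\}$. Put $\sF_n=\lin\{e_1,\dots,e_n\}$ and
$\sF=\bigcup_n\sF_n$. The matrix is banded, so $\sF$ is invariant
under $T$ and $T^*$. By Lemma \ref{supp}, $\sF$ contains both defect
subspaces. We will extract a schedule from the basis. Fix an integer
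$\mu$ with $0\le\mu\le m$.

\emph{Step 1.} Let $\pi$ be the orthogonal projection onto $H_c$. We
claim that there are $v_1,\dots,v_\mu\in\sF$ for which the vectors
$V^n\pi v_i$, $n\in\dZ$, $1\le i\le\mu$, are linearly independent.

Suppose that $v_1,\dots,v_j$ have been chosen, with $j<m$. The
reducing subspace $\sK$ generated by $\pi v_1,\dots,\pi v_j$ is not
all of $H_c$. As $\pi\sF$ is dense in $H_c$, there is $v_{j+1}\in\sF$
with $\pi v_{j+1}\notin\sK$. For a nonzero Laurent polynomial $f$ the
operator $f(V_c)$ is injective, since $V_c$ has no eigenvalues. Hence
$f(V)\pi v_{j+1}\notin\sK$, and the claim follows by induction.

\emph{Step 2.} Put $E=\sD_T+\sD_{T^*}+\lin\{v_1,\dots,v_\mu\}$. Every
finite-dimensional subspace $G\supset E$ satisfies
\begin{equation}\label{flux}
\dim(G+TG)-\dim G\ge r_*+\mu,\qquad
\dim(G+T^*G)-\dim G\ge r+\mu .
\end{equation}
Indeed, $G^{[n]}$ contains $K_n$, which lies in $\ker\pi$. It also
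contains the $n\mu$ vectors $T^sv_i$, $0\le s<n$, whose images under
$\pi$ are independent. So $\dim G^{[n]}\ge n(r_*+\mu)$ for all $n$,
and the first inequality follows from \eqref{kry}. The second is
proved in the same way.

\emph{Step 3.} Let $\sG\subset\sF$ be the linear span of all $T^nE$
and $T^{*n}E$, $n\ge0$. It is invariant under $T$ and $T^*$, because
$E$ contains the defect subspaces. Put $G_n=\sG\cap\sF_n$, so that
$\dim G_n\le\dim G_{n-1}+1$. There is $n_0$ such that
\[
E\subset G_n,\qquad TG_n\subset G_{n+p},\qquad
T^*G_n\subset G_{n+q}\qquad(n\ge n_0).
\]
For $j>n_0$ define
\[
\eps_j=\begin{cases}
0,&\text{if }G_j=G_{j-1},\\
-,&\text{if }G_j\ne G_{j-1}\text{ and }
G_j\subset G_{j-1}+T^*G_{j-1},\\
+,&\text{otherwise.}
\end{cases}
\]

Let $n\ge n_0$. The subspace $G'=G_n+T^*G_n$ lies between $G_n$ and
$G_{n+q}$. By \eqref{flux}, at least $r+\mu$ indices $j\in(n,n+q]$
satisfy $G'\cap G_j\ne G'\cap G_{j-1}$. For each of them
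$G_{j-1}\ne G_j\subset G_{j-1}+G'$, and so $\eps_j=-$.

Next, if $\eps_j\ne+$, then
\[
TG_j\subset TG_{j-1}+TT^*G_{j-1}\subset TG_{j-1}+G_{j-1},
\]
since $\sD_{T^*}\subset G_{j-1}$. Consider the subspaces
$G_{n+p}+TG_j$ for $j=n,\dots,n+p$. They grow only at indices with
$\eps_j=+$, and by at most one dimension at a time. The first of them
is $G_{n+p}$ and the last is $G_{n+p}+TG_{n+p}$. By \eqref{flux},
there are at least $r_*+\mu$ pluses in $(n,n+p]$.

Thus $(\eps_j)_{j>n_0}$ is a $(p,q)$-schedule for $(r_*+\mu,r+\mu)$.
By Lemma \ref{sched}, $\mu$ is bounded. So $m<\infty$, and we may take
$\mu=m$.

\emph{Step 4.} Suppose that the schedule has only finitely many zeros.
Then $\sG$ has finite codimension in $\sF$, and so its closure has
finite codimension in $H$. This closure reduces $T$. It is the
orthogonal sum of $H_0$ and of the reducing subspace of $V$ generated
by the projections of $v_1,\dots,v_m$. Hence $\kappa=0$.

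Therefore $\kappa=1$ forces infinitely many zeros. In either case
Lemma \ref{sched} gives \eqref{cond2}.

The last assertion follows because $r=d$ implies $r_*=d_*$, by Lemma
\ref{growth}.
\end{proof}

Isometries have $r=d=0$, so the criterion is exact for them. We single
out two cases.

\begin{corollary}
Let the underlying space be infinite-dimensional and separable.
\begin{enumerate}
\item A completely nonunitary contraction with rank one defects has a
$(p,q)$-diagonal matrix if and only if $p,q\ge2$.
\item A unitary operator has a $(p,q)$-diagonal matrix if and only if
$m/p+m/q+\kappa/\max(p,q)\le1$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (1) we have $m=\kappa=0$ and $r=r_*\le1$. If $r=0$, the subspaces
$K_n+L_n$ stabilize and $\dim H<\infty$. So $r=d=1$. In (2) we have
$r=d=0$.
\end{proof}

\begin{example}
The orthogonal sum of the bilateral shift and the identity of $\ell^2$
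has $m=\kappa=1$. It has $(2,4)$-diagonal and $(3,3)$-diagonal
matrices but no $(2,3)$-diagonal one. So it needs exactly seven
diagonals. This does not conflict with \cite{CMV2}, where infinite
orthogonal sums of semi-infinite CMV matrices and of finite ones are
admitted, so that the basis need not be ordered as $\dN$.
\end{example}

\begin{remark}\label{limit}
For $r<d$ the word ``eventually'' cannot be omitted in general. Let
$A$ be an $N\times N$ matrix with $\|A\|<1$, and let $T=A\oplus I$.
Then \eqref{cond2} holds for all $p,q$. If $T$ is $(p,q)$-diagonal,
then $\sD_T=\dC^N$ lies in $\sF$, and the chain $\dC^N\cap\sF_n$
satisfies \eqref{chain} for $A$. So $T$ has a $(p,q)$-diagonal matrix
if and only if $A$ has one. By a count of parameters, this fails for
generic $A$ once $N>2(p+q+1)$.
\end{remark}

\subsection{Optimal models for given defect numbers}

\begin{theorem}\label{main}
Let $d,d_*$ be finite, with $d+d_*\ge1$. The following are equivalent:
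\begin{enumerate}
\item[(i)] every completely nonunitary contraction with defect numbers
$d,d_*$ has a $(p,q)$-diagonal matrix;
\item[(ii)] $d_*/p+d/q\le1$.
\end{enumerate}
If they hold and $\eps$ is any $(p,q)$-schedule for $(d_*,d)$, then
each such contraction $T$ is unitarily equivalent to
$\cT_\eps(\{\gamma_t\})$. Here $\{\gamma_t\}$ is obtained from
$\Theta_T(\bar z)^*$ by Proposition \ref{schur}, and it depends only
on $T$ and on the choice of orthonormal bases in $\sD_T$ and
$\sD_{T^*}$. The least number $p+q+1$ of diagonals for which {\rm(i)}
holds is
\[
d+d_*+\bigl\lceil2\sqrt{dd_*}\,\bigr\rceil+1 .
\]
\end{theorem}
\begin{proof}
Assume (ii). A schedule exists by Lemma \ref{sched}. Theorem
\ref{model} and Proposition \ref{schur}, applied to \eqref{julia},
give (i) and the model.

Assume (i). The orthogonal sum of $d_*$ unilateral shifts and $d$
backward shifts is completely nonunitary and has $r=d$, $r_*=d_*$.
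So Theorem \ref{indiv} gives (ii).

If $dd_*=0$, the formula for the least number of diagonals is
immediate. Otherwise (ii) says that $p-d_*$ and $q-d$ are positive
integers with product at least $dd_*$. Two positive integers with sum
$s\ge2$ can have product at least $dd_*$ exactly when
$\lfloor s^2/4\rfloor\ge dd_*$, that is, when $s\ge2\sqrt{dd_*}$.
\end{proof}

\subsection{Finite matrices}
In finite dimensions $d=d_*$ and $r=0$. The defect vectors may now sit
in the middle of the matrix and spread in two directions, so the lower
bound needs a different proof.

\begin{theorem}\label{finite}
Let $d\ge1$ and $d/p+d/q>1$. There is $N_0=N_0(d,p,q)$ such that for
each $N\ge N_0$ some completely nonunitary $N\times N$ contraction
with defect number $d$ has no $(p,q)$-diagonal matrix.
\end{theorem}
\begin{proof}
We count real dimensions of semialgebraic sets. The letter $C$ denotes
constants depending only on $d,p,q$. Put $w=p+q$, so that $pq<dw$.

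An $n\times n$ contraction with defect number at most $k$ has the form
$W(I-BB^*)^{1/2}$, with $W$ unitary and $B$ of size $n\times k$. So
these contractions form a set of dimension at most $n^2+2nk$.

Let $\Omega$ be the set of $N\times N$ matrices $T=W(I-A)^{1/2}$ with
the following properties. The matrix $W$ is unitary. The matrix
$A\ge0$ has rank $d$, and its nonzero eigenvalues are simple and less
than $1$. The corresponding eigenvectors $u_1,\dots,u_d$ satisfy
$(Wu_i,u_j)\ne0$ for all $i,j$, and $u_1$ is cyclic for $W$.

For fixed $A$, the conditions on $W$ define a dense open set. Hence
\begin{equation}\label{dimO}
\dim\Omega=N^2+2Nd-d^2 .
\end{equation}
Each $T\in\Omega$ is completely nonunitary, since its unitary subspace
reduces $W$ and is orthogonal to $u_1$.

Suppose that $T\in\Omega$ is $(p,q)$-diagonal in some basis. The
matrices $A=I-T^*T$ and $WAW^*=I-TT^*$ are then $(w,w)$-diagonal. Let
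$Z$ be the union of the supports of all $u_i$ and $Wu_i$. By Lemma
\ref{supp}, $Z$ has at most $C$ elements.

Suppose that two consecutive elements $n<n'$ of $Z$ had $n'-n>w$. The
projection onto the first $n$ coordinates would then commute with $A$
and $WAW^*$. So each $u_i$ and each $Wu_i$ would be supported on one
side of the gap. Since $(Wu_i,u_j)\ne0$, all of them would be on the
same side, which is impossible.

Thus, for large $N$, the set $Z$ lies in an interval $J$ of indices
with $w\le|J|\le C$. Let $H_-$ and $H_+$ be spanned by the basis
vectors before and after $J$. The matrix has no nonzero entries
between $H_-$ and $H_+$.

Let $T_+$ be the compression of $T$ to $H_+$. As $Z\subset J$, the
subspaces $\sD_{T_+^*}$ and $\sD_{T_+}$ are supported in the first $p$
and the first $q$ coordinates of $H_+$, respectively. So the subspace
$K_q+L_p$ formed for $T_+$ is supported in the first $pq$ coordinates.
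The two defect numbers of $T_+$ are equal, so Lemma \ref{growth} gives
$\dim L_w\le pq<dw$. Hence $d_{w+1}\le d-1$ for $T_+$.

By the same lemma, there is a subspace $H_1\subset H_+$ of codimension
at most $C$ such that the compression $T_1$ of $T$ to $H_1$ has defect
number at most $d-1$. Reversing the order of the basis, we find in the
same way $H_2\subset H_-$ and $T_2$.

We now have $\dC^N=H_1\oplus H_2\oplus H_3$ with $\dim H_3\le C$, and
the compression of $T$ to $H_1\oplus H_2$ is $T_1\oplus T_2$. Put
$N_i=\dim H_i$. The decomposition depends on at most $N^2-N_1^2-N_2^2$
parameters, and each $T_i$ on at most $N_i^2+2N_i(d-1)$. By Lemma
\ref{compr}, the remaining blocks of $T$ depend on at most $C$
parameters.

So the elements of $\Omega$ that have a $(p,q)$-diagonal matrix form a
set of dimension at most $N^2+2N(d-1)+C$. For large $N$ this is less
than \eqref{dimO}.
\end{proof}

We have not determined the least possible $N_0$.

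\section{An inverse spectral problem for truncated CMV matrices}

We return to rank one defects. Let $f$ be the Schur function with
parameters $\{\alpha_j\}$, and let $f_j$ be its Schur iterates, so
that
\[
f_0=f,\qquad f_j=\frac{\alpha_j+zf_{j+1}}{1+\bar\alpha_jzf_{j+1}}.
\]
The characteristic function of $\cT(\{\alpha_j\})$ agrees with $f$.
Its eigenvalues, counted with algebraic multiplicity, are the zeros of
$f$ in $\dD$ \cite[Sections 2.1 and 6.1]{AGT}. To prescribe the
parameters $\alpha_j$, $j\ge n$, is to prescribe $f_n$.

\begin{theorem}\label{inv}
Let $z_1,\dots,z_n\in\dD$ be not necessarily distinct, and let $g$ be
any Schur function. There is exactly one Schur function $f$ that has
$n$-th Schur iterate $g$ and vanishes at $z_1,\dots,z_n$, counting
multiplicity.

Equivalently, there is exactly one finite or semi-infinite truncated
CMV matrix that has prescribed parameters $\alpha_j$, $j\ge n$, and
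has $z_1,\dots,z_n$ among its eigenvalues.
\end{theorem}

\begin{proof}
For $\alpha=(\alpha_0,\dots,\alpha_{n-1})\in\dD^n$ put
\[
W=\prod_{j=0}^{n-1}\frac1{\rho_j}
\begin{pmatrix}1&\alpha_j\\\bar\alpha_j&1\end{pmatrix}
\begin{pmatrix}z&0\\0&1\end{pmatrix},\qquad
\rho_j=\sqrt{1-|\alpha_j|^2},
\]
with the factors ordered from left to right. Let $f$ have first
parameters $\alpha$ and $f_n=g$. Then
\[
W\begin{pmatrix}g\\1\end{pmatrix}=B\begin{pmatrix}f\\1\end{pmatrix},
\qquad B=\prod_{j=0}^{n-1}\frac{1+\bar\alpha_jzf_{j+1}}{\rho_j}.
\]
Both $B$ and $1/B$ belong to $H^\infty$, and
$B(0)=\prod_j\rho_j^{-1}$.

Let $\wt W,\wt B,\wt f$ correspond to another $\wt\alpha\in\dD^n$ and
the same $g$. On $\dT$ the matrix $W\wt W^{-1}$ belongs to $SU(1,1)$,
so
\[
W\wt W^{-1}=\begin{pmatrix}\bar\varphi&\bar\psi\\
\psi&\varphi\end{pmatrix},\qquad|\varphi|^2-|\psi|^2=1 .
\]
The two innermost factors $\diag(z,1)^{\pm1}$ cancel in this product.
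Hence $\varphi$ and $\psi$ are trigonometric polynomials of degree at
most $n-1$. With $u=B/\wt B$ we have, almost everywhere on $\dT$,
\begin{equation}\label{u}
u=\varphi+\psi\wt f,\qquad uf=\bar\psi+\bar\varphi\wt f .
\end{equation}
Therefore
\begin{equation}\label{ident}
|u|^2+|\psi|^2(1-|\wt f|^2)
=1+2|\psi|^2+2\RE(\bar\varphi\psi\wt f)=1+2\RE(\psi uf).
\end{equation}

Put $P(z)=\prod_{j=1}^n(z-z_j)$ and
$P^*(z)=\prod_{j=1}^n(1-\bar z_jz)$. Let $d\nu=|P|^{-2}d\sigma$, where
$\sigma$ is the normalized Lebesgue measure on $\dT$. Suppose that $f$
vanishes at $z_1,\dots,z_n$, so that $f=Ph$ with $h\in H^\infty$. Then
\[
\int\psi uf\,d\nu=\int\frac{z^n\psi\,uh}{P^*}\,d\sigma=0,
\]
because the last integrand belongs to $H^\infty$ and vanishes at the
origin. So \eqref{ident} gives, for every $\wt\alpha$,
\begin{equation}\label{key}
\int|u|^2d\nu+\int|\psi|^2(1-|\wt f|^2)\,d\nu=\nu(\dT).
\end{equation}

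\emph{Uniqueness.} Suppose that $\wt f$ also vanishes at
$z_1,\dots,z_n$. Interchanging $f$ and $\wt f$ in \eqref{key} gives
$\int|u|^{-2}d\nu\le\nu(\dT)$. Hence
$\int(|u|-|u|^{-1})^2d\nu\le0$, and $|u|=1$ almost everywhere. Since
$u^{\pm1}\in H^\infty$ and $u(0)>0$, we get $u\equiv1$.

Now \eqref{key} shows that $\psi\cdot(1-|\wt f|^2)=0$ almost
everywhere. By \eqref{u},
\[
f=\bar\psi+\bar\varphi\wt f
=\bar\psi|\wt f|^2+\bar\varphi\wt f=\bar u\wt f=\wt f .
\]

\emph{Existence.} If $g$ is a finite Blaschke product, existence is
\cite[Theorem 4.3]{AGT}, a consequence of \cite{ST}. For any solution,
\eqref{key} with $\wt\alpha=0$, and hence $\wt B=1$, yields
\[
\prod_{j=0}^{n-1}\rho_j^{-2}=\Bigl|\frac{B(0)}{P^*(0)}\Bigr|^2
\le\int\Bigl|\frac B{P^*}\Bigr|^2d\sigma\le\nu(\dT).
\]
So $\alpha$ lies in a compact subset of $\dD^n$ that does not depend
on $g$.

An arbitrary $g$ is a locally uniform limit of finite Blaschke
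products; it suffices to truncate its Schur algorithm. Pass to a
subsequence along which the corresponding vectors $\alpha$ converge.
The solutions then converge locally uniformly to a solution for $g$.
\end{proof}

\begin{corollary}
Let $\Phi_k$ be a monic polynomial of degree $k$ with all its zeros in
$\dD$, and let $z_1,\dots,z_n\in\dD$. There is exactly one polynomial
$\Phi_{k+n}$ that is obtained from $\Phi_k$ by $n$ steps of the
Szeg\H{o} recurrence and vanishes at $z_1,\dots,z_n$, counting
multiplicity.
\end{corollary}
\begin{proof}
Existence is the theorem of \cite{ST}. Write
$\Phi_j^*(z)=z^j\overline{\Phi_j(1/\bar z)}$. The Blaschke product
$\Phi_{k+n}/\Phi_{k+n}^*$ has the same zeros as $\Phi_{k+n}$. By
Khrushchev's formula (see \cite[Section 4.2]{AGT}), its $n$-th Schur
iterate is $\Phi_k/\Phi_k^*$. So Theorem \ref{inv} applies.
\end{proof}

\begin{remark}
The weight $|P|^{-2}$ was suggested by the work of Georgiou and
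Lindquist \cite{GL} on spectral densities of the form $\Psi/Q$ with
prescribed moments. For finite Blaschke products $g$, uniqueness can
also be deduced from their theorem with $\Psi=|P|^{-2}$. Identity
\eqref{key} covers all $g$ and also supplies the bound needed for
existence.
\end{remark}

\begin{thebibliography}{CMV2}

\bibitem[Ar1]{Ar1} Yu.~Arlinski\u{\i}, Conservative discrete
time-invariant systems and block operator CMV matrices, Methods Funct.
Anal. Topology 15 (2009), 201--236.

\bibitem[Ar2]{Ar2} Yu.~Arlinski\u{\i}, Iterates of the Schur class
operator-valued function and their conservative realizations,
arXiv:0801.4267.

\bibitem[AGT]{AGT} Yu.~Arlinski\u{\i}, L.~Golinski\u{\i},
E.~Tsekanovski\u{\i}, Contractions with rank one defect operators and
truncated CMV matrices, J. Funct. Anal. 254 (2008), 154--195. Our
numbering follows arXiv:math/0611439.

\bibitem[BL]{BL} S.~K.~Baruah, S.-S.~Lin, Improved scheduling of
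generalized pinwheel task systems, Proc. Real-Time Computing Systems
and Applications, 1997.

\bibitem[Br]{Br} M.~S.~Brodski\u{\i}, Unitary operator colligations
and their characteristic functions, Russian Math. Surveys 33 (1978),
no.~4, 159--191.

\bibitem[CMV1]{CMV1} M.~J.~Cantero, L.~Moral, L.~Vel\'azquez,
Five-diagonal matrices and zeros of orthogonal polynomials on the unit
circle, Linear Algebra Appl. 362 (2003), 29--56.

\bibitem[CMV2]{CMV2} M.~J.~Cantero, L.~Moral, L.~Vel\'azquez, Minimal
representations of unitary operators and orthogonal polynomials on the
unit circle, Linear Algebra Appl. 408 (2005), 40--65.

\bibitem[CD]{CD} R.~Cruz-Barroso, S.~Delvaux, Orthogonal Laurent
polynomials on the unit circle and snake-shaped matrix factorizations,
J. Approx. Theory 161 (2009), 65--87.

\bibitem[GR]{GR} L.~Gemignani, L.~Robol, Fast Hessenberg reduction of
some rank structured matrices, arXiv:1612.04196.

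\bibitem[GL]{GL} T.~T.~Georgiou, A.~Lindquist, Kullback--Leibler
approximation of spectral density functions, IEEE Trans. Inform.
Theory 49 (2003), 2910--2917.

\bibitem[HOP]{HOP} B.~Hanzon, M.~Olivi, R.~L.~M.~Peeters, Balanced
realizations of discrete-time stable all-pass systems and the
tangential Schur algorithm, arXiv:1012.3272.

\bibitem[IE]{IE} Kh.~D.~Ikramov, L.~Elsner, On matrices that admit
unitary reduction to band form, Mat. Zametki 64 (1998), 871--880.

\bibitem[PHO]{PHO} R.~L.~M.~Peeters, B.~Hanzon, M.~Olivi, Canonical
lossless state-space systems: staircase forms and the Schur algorithm,
arXiv:1012.3281.

\bibitem[ST]{ST} B.~Simon, V.~Totik, Limits of zeros of orthogonal
polynomials on the circle, Math. Nachr. 278 (2005), 1615--1620.

\bibitem[SF]{SF} B.~Sz.-Nagy, C.~Foias, Harmonic Analysis of Operators
on Hilbert Space, North-Holland, Amsterdam, 1970.

\bibitem[Wat]{Wat} D.~S.~Watkins, Some perspectives on the eigenvalue
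problem, SIAM Rev. 35 (1993), 430--471.

\end{thebibliography}
\end{document}
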